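\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\qedsymbol}{Q.E.D.}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\ck{\mathcal{K}}
\def\cm{\mathcal{M}}
\def\ce{\mathcal{E}}
\def\cf{\mathcal{F}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Dens}{\mathit{Dens}}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\st}{{\star}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

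\title{A short construction of the Fourier type transform on
translation invariant valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker proved that there is an isomorphism $\FF_V\colon
\Val^{sm}(V)\to\Val^{sm}(V^*)\otimes\Dens(V)$ between spaces of smooth
translation invariant valuations which is $GL(V)$-equivariant, turns the
product into the convolution, and obeys a Plancherel type formula. We give a
short proof. As in the work of Faifman--Wannerer and of Berndtsson, a
valuation is encoded by a distribution, to which the classical Fourier
transform is applied. Here the encoding comes from an elementary nearest
point argument, and its range never has to be described: it is enough to
examine the Fourier transform of the Hessian of one support function.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}
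\subsection{An overview of the result and of its proof.}

Throughout, $V$ is a real vector space of finite dimension $n\geq 1$, and
$\ck(V)$ is the set of its non-empty convex compact subsets. The purpose of
this article is to give a short proof of Alesker's theorem \cite{A11} on the
existence of a Fourier type transform on valuations. We begin with the notions
that enter its statement.

\begin{definition}
A \emph{valuation} is a map $\phi\colon\ck(V)\to\CC$ such that $\phi(K\cup
L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K,L,K\cup L\in\ck(V)$.
\end{definition}

The translation invariant valuations that are continuous in the Hausdorff
metric form a Banach space $\Val(V)$, on which $GL(V)$ acts by
$(g\phi)(K)=\phi(g^{-1}K)$. The smooth vectors of this representation form a
Fr\'echet space $\Val^{sm}(V)$. Write $\Dens(V)$ for the line of complex
Lebesgue measures on $V$. Then $\Val^{sm}(V)$ is an algebra under Alesker's
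product, and $\Val^{sm}(V^*)\otimes\Dens(V)$ is an algebra under the
Bernig--Fu convolution (see Section \ref{Ss:val}).

\begin{theorem}[Alesker, {\cite[Theorem 0.1.3]{A11}}]\label{T:main}
One can assign to every $V$ an isomorphism of topological vector spaces
$$\FF_V\colon \Val^{sm}(V)\to \Val^{sm}(V^*)\otimes \Dens(V)$$
in such a way that

1) $\FF_V$ is $GL(V)$-equivariant;

2) $\FF_V$ is an isomorphism of algebras: $\FF_V(\phi\cdot\psi)=\FF_V\phi\ast\FF_V\psi$;

3) under the identification $\Dens(V^*)\otimes\Dens(V)=\CC$ one has
$$\big((\FF_{V^*}\otimes Id_{\Dens(V)})\,\FF_V\phi\big)(K)=\phi(-K).$$
\end{theorem}

Here is the plan of the proof for $V=\RR^n$. The valuations
$\mu_A=\vol(\bullet+A)$, with $A$ smooth and positively curved, span
$\Val^{sm}$. To $\mu_A$ we attach the measure whose components are the minors
of the Hessian of the support function $h_A$. This extends to an injective
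linear map $\phi\mapsto\omega_\phi$, which we call the \emph{symbol}. The
transform is defined by
\begin{equation}\label{E:def}
\omega_{\FF\phi}=\cf(\st\omega_\phi),
\end{equation}
where $\st$ exchanges complementary minors and $\cf$ is the classical Fourier
transform.

\begin{remark}
1) For even valuations the transform was found by Alesker \cite{A03}, and
property 2) by Bernig and Fu \cite{BF}. The proof of the general case in
\cite{A11} analyses composition series of representations of $GL(V)$ by means
of the Beilinson--Bernstein localization.

2) A much simpler proof is due to Faifman and Wannerer \cite{FW}. They
discovered that the transform is induced by the classical one, a special case
having been noticed by Dorrek and Schuster \cite{DS}. They attach a singular
current to a valuation by means of the Rumin differential, characterize the
currents so obtained, and show that $\cf$ preserves this class. The properties
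of the transform then follow from descriptions of pullback, pushforward and
exterior product in terms of these currents.

3) Berndtsson \cite{Be} represents valuations by strongly homogeneous
superforms. He shows that the convolution of valuations corresponds to the
wedge product of forms and the product to the convolution of forms, and that
a Fourier transform intertwines the two. Our symbol is such a superform,
written without the formalism of \cite{Be,La}.
\end{remark}

Thus neither formula (\ref{E:def}) nor the dictionary between the operations
is claimed as new. The contribution of this article is the proof, which is
short for three reasons.

(a) One elementary lemma (Lemma \ref{L:nearest}) recovers the symbol from the
values of the valuation, and it applies equally to $\mu_A$ and to
$\mu_A\cdot\mu_B$. It shows at once that the symbol is well defined, that it
is continuous, and what the symbol of a product is. We need no Rumin
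differential, generalized valuations, pullback, pushforward or exterior
product.

(b) The measures in that lemma are positive. Hence the convolution integral
for the symbol of a product converges in all degrees, the top one included,
without any estimate of singular integrals.

(c) We never determine which distributions are symbols. We check that
(\ref{E:def}) can be solved on generators of the algebra. A single induction
then gives both the existence of $\FF$ and property 2).

Apart from the existence of the product and the convolution, which the
statement presupposes, we take one fact from valuation theory: the $\mu_A$
span $\Val^{sm}$ (Theorem \ref{T:span}). The appendix derives it in a few
lines from the description of smooth valuations that \cite{FW} uses as their
definition.

\subsection{Organization of the article.}
Section \ref{S:background} contains known material. In Section \ref{S:symbol}
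we define the symbol and compute it on products. Theorem \ref{T:main} is
proved in Section \ref{S:fourier}.

\subsection{Notation.}
Until the last step of the proof $V=\RR^n$, and we omit $V$ from the notation.

$\bullet$ $\ck^{sm}$ is the set of convex bodies with smooth boundary of
positive Gauss curvature, and $D$ is the unit ball.

$\bullet$ $h_A$ is the support function of $A$. The $h_A$ with $A\in\ck^{sm}$
span the space of smooth $1$-homogeneous functions on $\RR^n\setminus\{0\}$
(add a large multiple of $h_D$ to the real and imaginary parts).

$\bullet$ $\mu_A(K)=\vol(K+A)$ and $\chi(K)=1$.

$\bullet$ $X>0$ means that $X$ is a real symmetric positive definite matrix;
$q_X(\xi)=\frac12\la X\xi,\xi\ra$; $\nabla^2u$ is the Hessian of $u$;
$g^{-t}=(g^t)^{-1}$.

$\bullet$ $\cf f(x)=\hat f(x)=\int e^{2\pi i\la x,\xi\ra}f(\xi)\,d\xi$,
extended componentwise to vector valued tempered distributions.

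$\bullet$ Measures are Radon measures, and locally integrable functions are
regarded as measures. Weak convergence is tested on compactly supported
continuous functions.

\section{Background.}\label{S:background}
\subsection{Smooth valuations.}\label{Ss:val}

\begin{theorem}[\cite{A04}, \cite{BF}]\label{T:operations}
The space $\Val^{sm}$ contains $\mu_A$ for $A\in\ck^{sm}$. It carries two
continuous commutative associative multiplications, the product with unit
$\chi$ and the convolution with unit $\vol$. They are determined by
$$(\mu_A\cdot\mu_B)(K)=\vol_{2n}(\Delta K+A\times B),\qquad
\mu_A\ast\mu_B=\mu_{A+B}$$
for $A,B\in\ck^{sm}$, where $\Delta x=(x,x)$.
\end{theorem}

\begin{theorem}[Knoerr \cite{Kn}; independently van Handel]\label{T:span}
Every element of $\Val^{sm}$ is a finite linear combination of the $\mu_A$
with $A\in\ck^{sm}$.
\end{theorem}

In \cite{Kn} this is stated for the mixed volumes
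$V(\bullet[k],A_1,\dots,A_{n-k})$ with $A_i\in\ck^{sm}$. Up to constants these
are coefficients of the polynomial $\mu_{t_1A_1+\dots+t_{n-k}A_{n-k}}$, hence
linear combinations of its values.

Fix numbers $\lambda_j$ such that $p'(0)=\sum_{j=1}^{n+1}\lambda_jp(j)$ for
every polynomial $p$ of degree at most $n$. For $A\in\ck^{sm}$ put
\begin{equation}\label{E:psi}
\psi_A=\frac{d}{dt}\Big|_{t=0}\mu_{tA}=\sum_j\lambda_j\mu_{jA}.
\end{equation}

\begin{corollary}\label{C:generate}
The monomials $\psi_{A_1}\ast\dots\ast\psi_{A_k}$, $k\geq0$, span $\Val^{sm}$.
\end{corollary}
\begin{proof}
One has $\psi_A^{\ast k}=\partial_{t_1}\cdots\partial_{t_k}|_0\,
\mu_{(t_1+\dots+t_k)A}=\frac{d^k}{dt^k}\big|_0\mu_{tA}$. Thus
$\mu_A=\sum_{k=0}^n\psi_A^{\ast k}/k!$ by Taylor's formula.
\end{proof}

\subsection{Linear algebra.}\label{Ss:linear}
The space $\bigoplus_{k=0}^n\wedge^k\CC^n\otimes\wedge^k\CC^n$ is a
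commutative algebra under $(a\otimes b)(a'\otimes b')=(a\wedge
a')\otimes(b\wedge b')$. Let $\la\cdot,\cdot\ra$ be the bilinear form for
which the standard basis $e_I\otimes e_J$ is orthonormal. Let $\st$ be the
Hodge star applied to both factors, so that $\st^2=Id$. We identify a matrix
$X$ with $\sum X_{ij}\,e_i\otimes e_j$. Its exponential in this algebra lists
its minors:
$$e^X=\sum_{|I|=|J|}\det(X_{IJ})\,e_I\otimes e_J.$$
For symmetric $H$ and $X$, the Cauchy--Binet formula and Jacobi's formula for
the minors of an inverse give
\begin{equation}\label{E:minors}
\la e^H,e^X\ra=\det(I+HX),\qquad \st e^H=\det H\cdot e^{H^{-1}},
\end{equation}
the latter for invertible $H$. Consequently, for all symmetric $H$ and $X$,
\begin{equation}\label{E:det}
\la\st e^H,e^X\ra=\det(H+X).
\end{equation}

Let $\cm$ be the complex span of the $e^X$ with $X>0$. It is stable under
multiplication and, by (\ref{E:minors}), under $\st$. Since $e^H$ is a
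polynomial in $H$, the space $\cm$ contains $e^H$, and hence $H$, for every
symmetric $H$. The form $\la\cdot,\cdot\ra$ is non-degenerate on $\cm$,
because $\cm$ is spanned by real vectors. Fix $X_1,\dots,X_d>0$ such that the
$e^{X_i}$ form a basis of $\cm$. Then \emph{the functionals
$\la\cdot,e^{X_i}\ra$ are coordinates on $\cm$}.

The group $GL_n(\RR)$ acts on $\cm$ through its action on both exterior
factors. One has $g\cdot e^X=e^{gXg^t}$, so (\ref{E:minors}) gives
\begin{equation}\label{E:star-g}
\st(g\cdot a)=(\det g)^2\,g^{-t}\cdot\st a,\qquad a\in\cm.
\end{equation}

\begin{lemma}\label{L:block}
For symmetric $H,H',X$ one has
$$\det\begin{pmatrix}H+X&X\\X&H'+X\end{pmatrix}
=\la(\st e^{H})(\st e^{H'}),e^X\ra.$$
\end{lemma}
\begin{proof}
By continuity we may take $H$ and $H'$ invertible. The matrix on the left is
$(H\oplus H')+\Delta X\Delta^t$. By the identity $\det(I+UW)=\det(I+WU)$, its
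determinant is $\det H\det H'\det(I+(H^{-1}+H'^{-1})X)$. By (\ref{E:minors})
this is the right hand side.
\end{proof}

\subsection{Monge--Amp\`ere and Hessian measures.}\label{Ss:MA}
The Monge--Amp\`ere measure of a convex function $u\colon\RR^N\to\RR$ is
$\MA(u)(U)=\vol_N(\partial u(U))$, where $\partial u$ is the subdifferential.
We use two classical facts (\cite[\S\S1.1--1.2]{Gu} and \cite[\S23]{Ro}).

\begin{itemize}
\item[(M1)] $\MA(u)$ equals $\det\nabla^2u$ on any open set where $u$ is
smooth. If $u_j\to u$ locally uniformly, then $\MA(u_j)\to\MA(u)$ weakly.
\item[(M2)] The set $\partial u(\RR^N)$ lies in the convex set $\{y\mid
u-\la y,\cdot\ra\text{ is bounded below}\}$ and contains its interior.
\end{itemize}

For a convex function $u$ on $\RR^n$ define an $\cm$-valued measure
$\omega(u)$ by
$$\la\st\omega(u),e^{X_i}\ra=\MA(u+q_{X_i}),\qquad i=1,\dots,d.$$
This is a tensor valued form of the Hessian measures (compare \cite{CH,La}).
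By (M1) and (\ref{E:det}), $\omega(u)$ depends weakly continuously on $u$ and
equals $e^{\nabla^2u}$ where $u$ is smooth. For every smooth convex $v$ one
has
\begin{equation}\label{E:add}
\omega(u+v)=\omega(u)\,e^{\nabla^2v},\qquad
\MA(u+v)=\la\st\omega(u),e^{\nabla^2v}\ra.
\end{equation}
Indeed, both identities are clear for smooth $u$, and they follow for all $u$
by mollification. Finally, $\partial(h_A+q_X)(0)=A$ for every $X>0$. Hence for
$A\in\ck^{sm}$
\begin{equation}\label{E:explicit}
\omega(h_A)=e^{\nabla^2h_A(\xi)}\,d\xi+\vol(A)\,(\st1)\,\delta_0,
\end{equation}
where the Hessian is taken pointwise at $\xi\neq0$.

\section{The symbol of a valuation.}\label{S:symbol}
\subsection{A lemma on nearest points.}
Let $T\colon\RR^n\to\RR^N$ be linear and injective, let $L\in\ck(\RR^N)$, and
let $X>0$. Define a valuation $\phi_{T,L}\in\Val$ and a positive measure on
$\RR^n$ by
$$\phi_{T,L}(K)=\vol_N(TK+L),\qquad
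\nu^X_{T,L}=(T^t)_*\MA(h_L+q_X\circ T^t),$$
where $(T^t)_*$ denotes the image of a measure. The two cases we need are
$\mu_A=\phi_{Id,A}$ and $\mu_A\cdot\mu_B=\phi_{\Delta,A\times B}$.

\begin{lemma}\label{L:nearest}
(i) The measure $\nu^X_{T,L}$ has polynomial growth.

(ii) Let $f\in C_c^\infty(\RR^n)$ be real valued. For small $s>0$ there are
continuous linear functionals $\ell_s$ on $\Val$, depending only on $X$ and
$f$, such that for all $T$ and $L$
$$\lim_{s\to0}\ell_s(\phi_{T,L})=\int f\,d\nu^X_{T,L}.$$
\end{lemma}

The proof combines two familiar devices: the nearest point map behind the
local Steiner formula \cite[Ch.~4]{Sch}, and the envelope argument for
differentiating a minimum.

\begin{proof}
Put $w=h_L+q_X\circ T^t$, $v_0=q_{X^{-1}}$ and $\Omega=T\RR^n+L$. For
$y\in\Omega$ the set $C_y=\{x\mid y-Tx\in L\}$ is non-empty, convex and
compact. Let $p(y)$ be the unique point at which $v_0$ attains its minimum on
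$C_y$.

\underline{Step 1.} We show that $\nu^X_{T,L}$ is the image of the Lebesgue
measure on $\Omega$ under $y\mapsto X^{-1}p(y)$.

Let $y\in\partial w(\zeta)$. This means that $y=Tp+l$, where $p=XT^t\zeta$
and $l\in L$ maximizes $\la\zeta,\cdot\ra$ on $L$. Then $y\in\Omega$ and $p\in
C_y$, and for every $x\in C_y$
$$\la\nabla v_0(p),x-p\ra=\la\zeta,Tx-Tp\ra=\la\zeta,l-(y-Tx)\ra\geq0.$$
Hence $p=p(y)$, that is, $T^t\zeta=X^{-1}p(y)$. Next, for all $x\in\RR^n$ and
$l\in L$ one has $w-\la Tx+l,\cdot\ra\geq-v_0(x)$. So by (M2) the set
$\partial w(\RR^N)$ contains almost every point of $\Omega$. Therefore
$$\nu^X_{T,L}(U)=\vol_N\{y\in\Omega\mid X^{-1}p(y)\in U\},$$
as claimed. For $U=rD$ the set on the right lies in $rTXD+L$, which proves
(i).

\underline{Step 2.} Put $\tilde f(x)=f(X^{-1}x)$ and $v_s=v_0+s\tilde f$. This
function is convex for small $s$. With the convention $\phi(\emptyset)=0$,
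define
$$\ell_s(\phi)=\frac1s\int_\RR
\big(\phi(\{v_0\leq t\})-\phi(\{v_s\leq t\})\big)\,dt.$$
The two sublevel sets coincide for large $|t|$, and each varies continuously
with $t$ as long as it is non-empty. So $\ell_s$ is a continuous functional on
$\Val$.

Let $m_s(y)=\min_{C_y}v_s$. Then $T\{v_s\leq t\}+L=\{y\in\Omega\mid
m_s(y)\leq t\}$. The function $(m_s-m_0)/s$ is bounded by $\max|f|$ and
vanishes outside the compact set $T(\supp\tilde f)+L$. Fubini's theorem gives
$$\ell_s(\phi_{T,L})=\int_\Omega\frac{m_s(y)-m_0(y)}{s}\,dy.$$
If $p_s$ minimizes $v_s$ on $C_y$, then
$$\tilde f(p_s)\leq\frac{m_s(y)-m_0(y)}{s}\leq\tilde f(p(y)).$$
As $s\to0$, every limit point of $p_s$ minimizes $v_0$ on $C_y$, so $p_s\to
p(y)$. By dominated convergence $\ell_s(\phi_{T,L})$ tends to
$\int_\Omega f(X^{-1}p(y))\,dy$. By Step 1 this proves (ii).
\end{proof}

\subsection{Definition and first properties of the symbol.}

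\begin{proposition}\label{P:symbol}
There is a unique linear map $\phi\mapsto\omega_\phi$ from $\Val^{sm}$ to
$\cm$-valued measures of polynomial growth on $\RR^n$ such that
$\omega_{\mu_A}=\omega(h_A)$ for all $A\in\ck^{sm}$. Write
$P_\phi=\st\omega_\phi$. Then:

(i) for every Schwartz function $f$, the map $\phi\mapsto\int
f\,d\omega_\phi$ is continuous on $\Val^{sm}$;

(ii) $\omega_\phi=0$ only if $\phi=0$;

(iii) $\omega_{g\phi}(\xi)=|\det g|^{-1}g\cdot\omega_\phi(g^t\xi)$ for $g\in
GL_n(\RR)$, in the sense of generalized functions;

(iv) $\omega_{\vol}=1$ and $P_\chi=\delta_0$.
\end{proposition}
\begin{proof}
By Theorem \ref{T:span} we can write $\phi=\sum c_i\mu_{A_i}$, and we must put
$\omega_\phi=\sum c_i\,\omega(h_{A_i})$. By (\ref{E:add}) one has $\la
P_\phi,e^X\ra=\sum c_i\nu^X_{Id,A_i}$. Lemma \ref{L:nearest} shows that this
measure has polynomial growth and that
\begin{equation}\label{E:intrinsic}
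\int f\,d\la P_\phi,e^X\ra=\lim_{s\to0}\ell_s(\phi)
\end{equation}
for real $f\in C_c^\infty$. Hence $\omega_\phi$ does not depend on the way
$\phi$ was written.

(i) On a Fr\'echet space, a pointwise limit of a sequence of continuous linear
functionals is continuous (Banach--Steinhaus). By (\ref{E:intrinsic}) this
proves (i) for $f\in C_c^\infty$. A second application gives (i) for Schwartz
functions.

(ii) Let $K\in\ck$, and mollify $h_K$ to get a smooth convex $v$ with $v-h_K$
bounded. By (M2) the total mass of $\MA(h_A+v)$ is $\vol(A+K)$. By
(\ref{E:add}) and linearity, $\phi(K)$ is the total mass of $\la
P_\phi,e^{\nabla^2v}\ra$.

(iii) One has $g\mu_A=|\det g|^{-1}\mu_{gA}$ and $h_{gA}=h_A\circ g^t$. The
identity $\omega(u\circ g^t)(\xi)=g\cdot\omega(u)(g^t\xi)$ is the chain rule
for smooth $u$, and it extends to all convex $u$ by continuity.

(iv) The coefficients of $t^0$ and $t^n$ in $\mu_{tD}$ are $\vol$ and
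$\vol(D)\chi$. Compare them with the same coefficients in (\ref{E:explicit})
for $A=tD$, using $\det\nabla^2h_D(\xi)=0$.
\end{proof}

\subsection{The symbol of a product.}
Multiplying values in $\cm$, we form the $\cm$-valued measure
$P_\phi(d\xi)P_{\phi'}(d\eta)$ on $\RR^n\times\RR^n$.

\begin{proposition}\label{P:product}
Let $\phi,\phi'\in\Val^{sm}$ and let $f$ be a Schwartz function. Then
$f(\xi+\eta)$ is integrable with respect to this measure, and
$$\int f\,dP_{\phi\cdot\phi'}=\iint f(\xi+\eta)\,P_\phi(d\xi)P_{\phi'}(d\eta).$$
\end{proposition}
\begin{proof}
By bilinearity let $\phi=\mu_A$ and $\phi'=\mu_B$. Let $X>0$. For convex
functions $a,b$ on $\RR^n$ one has
$$\big\la\st\omega(a)(d\xi)\ \st\omega(b)(d\eta),\,e^X\big\ra
=\MA\big(a(\xi)+b(\eta)+q_X(\xi+\eta)\big).$$
For smooth $a,b$ this is Lemma \ref{L:block}. The general case follows by
mollification, on testing against functions $f_1(\xi)f_2(\eta)$.

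Take $a=h_A$ and $b=h_B$. We see that $\la
P_\phi(d\xi)P_{\phi'}(d\eta),e^X\ra$ is a \emph{positive} measure whose image
under $\Delta^t(\xi,\eta)=\xi+\eta$ is $\nu^X_{\Delta,A\times B}$. So Lemma
\ref{L:nearest}(i) gives the integrability. Since
$\phi\cdot\phi'=\phi_{\Delta,A\times B}$, Lemma \ref{L:nearest}(ii) and
(\ref{E:intrinsic}) give $\nu^X_{\Delta,A\times B}=\la
P_{\phi\cdot\phi'},e^X\ra$. It remains to let $X$ run through
$X_1,\dots,X_d$.
\end{proof}

\section{The Fourier transform.}\label{S:fourier}
\subsection{The case of generators.}

\begin{lemma}\label{L:generator}
For every $A\in\ck^{sm}$ there is $\phi_A\in\Val^{sm}$ such that $\cf
P_{\phi_A}$ is the distributional Hessian $\nabla^2h_A$.
\end{lemma}
\begin{proof}
If $n=1$, then $\nabla^2h_A=\vol(A)(\st1)\delta_0$, and we take
$\phi_A=\vol(A)\vol$. Let $n\geq2$ and put $Q=\cf^{-1}(\nabla^2h_A)$.

\underline{Step 1.} We describe $Q$. If a distribution is homogeneous of
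degree $m$ and smooth off the origin, then its Fourier transform is
homogeneous of degree $-n-m$ and smooth off the origin \cite[Theorems 7.1.16
and 7.1.18]{Ho}. Since $Q=-4\pi^2\xi\xi^t\,\cf^{-1}h_A$, off the origin we
have
\begin{equation}\label{E:Q}
Q=\rho(\xi)\,\xi\xi^t
\end{equation}
with $\rho$ smooth and homogeneous of degree $-n-1$. The right hand side is
locally integrable. The difference of the two sides is supported at $0$ and
homogeneous of degree $1-n>-n$, so it vanishes. Thus (\ref{E:Q}) holds on
$\RR^n$.

Euler's identity gives $\sum_jx_j\partial_i\partial_jh_A=0$, hence
$\sum_j\partial_jQ_{ij}=0$. Test this against $b(|\xi|)$, where $b$ is smooth,
compactly supported and equal to $1$ near $0$. In polar coordinates we get
\begin{equation}\label{E:centred}
0=\int_0^\infty b'(r)\,dr\int_{S^{n-1}}\theta_i\,\rho(\theta)\,d\theta
=-\int_{S^{n-1}}\theta_i\,\rho(\theta)\,d\theta.
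\end{equation}

\underline{Step 2.} We exhibit $Q$ as a symbol. For $C\in\ck^{sm}$ let
$\phi\in\Val^{sm}$ be the coefficient of $st^{n-2}$ in $\mu_{sC+tD}$. The atom
in (\ref{E:explicit}) does not contribute to this coefficient, so
$$P_\phi=\frac1{(n-2)!}\,\st\big(\nabla^2h_C\,(\nabla^2h_D)^{n-2}\big)
=|\xi|^{-n}\tr(\nabla^2h_C)\,\xi\xi^t.$$
To check the last equality, rotate $\xi$ to $re_n$. There both Hessians
annihilate $e_n$, and $\nabla^2h_D=r^{-1}\sum_{i<n}e_i\otimes e_i$, so both
sides equal $r^{2-n}\tr(\nabla^2h_C)\,e_n\otimes e_n$.

By linearity it suffices to find a smooth $1$-homogeneous function $h$ on
$\RR^n\setminus\{0\}$ with $\tr\nabla^2h=|\xi|^n\rho$. On the unit sphere this
is Christoffel's equation $\Delta_Sh+(n-1)h=\rho$, where $\Delta_S$ is the
spherical Laplacian. The operator $\Delta_S+n-1$ is elliptic and self-adjoint,
and its kernel consists of the linear functions. So by (\ref{E:centred}) a
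smooth solution exists.
\end{proof}

\subsection{Multiplication by a generator.}

\begin{lemma}\label{L:step}
Let $\phi,\psi\in\Val^{sm}$ and $A\in\ck^{sm}$. If $\cf P_\phi=\omega_\psi$,
then
$$\cf P_{\phi\cdot\phi_A}=\omega_{\psi\ast\psi_A}.$$
\end{lemma}
\begin{proof}
Choose $\beta\in C_c^\infty(\RR^n)$ with $\beta(0)=1$ and $\hat\beta\geq0$,
for instance the normalized convolution square of a real even bump function.
Put $\beta_\eps(\eta)=\beta(\eps\eta)$ and
$$a_\eps(x)=\int h_A(x-y)\,\widehat{\beta_\eps}(y)\,dy.$$
The functions $\widehat{\beta_\eps}$ form a non-negative approximate identity.
Thus $a_\eps$ is smooth and convex, and $a_\eps\to h_A$ uniformly as
$\eps\to0$. By Lemma \ref{L:generator}, $\cf(\beta_\eps
P_{\phi_A})=\nabla^2a_\eps$.

Let $R_\eps$ be the ordinary convolution of the tempered measure $P_\phi$ with
the compactly supported measure $\beta_\eps P_{\phi_A}$:
$$R_\eps(f)=\iint f(\xi+\eta)\,\beta_\eps(\eta)\,P_\phi(d\xi)P_{\phi_A}(d\eta).$$
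The convolution theorem \cite[Theorem 7.1.15]{Ho} gives
\begin{equation}\label{E:conv}
\cf R_\eps=\omega_\psi\,\nabla^2a_\eps.
\end{equation}
By Proposition \ref{P:product} and dominated convergence, $R_\eps\to
P_{\phi\cdot\phi_A}$ as tempered distributions. So the left hand side of
(\ref{E:conv}) tends to $\cf P_{\phi\cdot\phi_A}$.

We claim that for every $\psi\in\Val^{sm}$ the right hand side tends weakly to
$\omega_{\psi\ast\psi_A}$. By linearity let $\psi=\mu_B$. By (\ref{E:add}),
$\omega(h_B+ta_\eps)=\omega(h_B)e^{t\nabla^2a_\eps}$ is a polynomial of degree
at most $n$ in $t\geq0$. Therefore
$$\omega(h_B)\,\nabla^2a_\eps=\sum_j\lambda_j\,\omega(h_B+ja_\eps)
\longrightarrow\sum_j\lambda_j\,\omega(h_{B+jA})=\omega_{\mu_B\ast\psi_A},$$
by the weak continuity of $\omega$ and (\ref{E:psi}).
\end{proof}

\subsection{Proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{T:main}]
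\underline{Step 1.} The homomorphism property. By Proposition
\ref{P:symbol}(iv) one has $\cf P_\chi=\omega_{\vol}$. Lemma \ref{L:step} and
induction on $k$ give
$$\cf P_{\phi_{A_1}\cdots\phi_{A_k}}=\omega_{\psi_{A_1}\ast\dots\ast\psi_{A_k}}.$$
By Corollary \ref{C:generate}, for every $\psi\in\Val^{sm}$ there is therefore
a valuation $\GG\psi\in\Val^{sm}$ with $\cf P_{\GG\psi}=\omega_\psi$. It is
unique by Proposition \ref{P:symbol}(ii), so $\GG$ is linear. Since $\GG$ maps
each monomial $\psi_{A_1}\ast\dots\ast\psi_{A_k}$ to
$\phi_{A_1}\cdots\phi_{A_k}$, it is a homomorphism of unital algebras from
$(\Val^{sm},\ast)$ to $(\Val^{sm},\cdot)$.

\underline{Step 2.} The Plancherel type formula. Let $(\ce\psi)(K)=\psi(-K)$.
By definition $\omega_{\GG\psi}=\st\cf^{-1}\omega_\psi$. The involution $\st$
commutes with $\cf$. So Fourier inversion and Proposition \ref{P:symbol}(iii)
for $g=-Id$ give
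$$\omega_{\GG^2\psi}(\xi)=\omega_\psi(-\xi)=\omega_{\ce\psi}(\xi).$$
Hence $\GG^2=\ce$, and in particular $\GG$ is bijective. Put $\FF=\GG^{-1}$.
Then $\FF$ satisfies (\ref{E:def}), it takes the product to the convolution,
and $\FF^2=\ce$.

\underline{Step 3.} Continuity. Suppose that $\phi_j\to\phi$ and
$\FF\phi_j\to\psi$ in $\Val^{sm}$. By Proposition \ref{P:symbol}(i) we can
pass to the limit in $\omega_{\FF\phi_j}=\cf P_{\phi_j}$. This gives
$\omega_\psi=\cf P_\phi$, so $\psi=\FF\phi$. By the closed graph theorem $\FF$
is continuous, and so is $\FF^{-1}=\FF^3$.

\underline{Step 4.} Equivariance. Proposition \ref{P:symbol}(iii) and
(\ref{E:star-g}) give $P_{g\phi}(\xi)=|\det g|\,g^{-t}\cdot P_\phi(g^t\xi)$.
Apply $\cf$, and then Proposition \ref{P:symbol}(iii) for $g^{-t}$:
$$\omega_{\FF(g\phi)}(x)=g^{-t}\cdot\omega_{\FF\phi}(g^{-1}x)
=|\det g|^{-1}\omega_{g^{-t}\FF\phi}(x).$$
Thus
\begin{equation}\label{E:equiv}
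\FF(g\phi)=|\det g|^{-1}\,g^{-t}\,\FF\phi.
\end{equation}

Now let $V$ be arbitrary. A basis of $V$ and its dual basis identify $V$ and
$V^*$ with $\RR^n$. They also identify $\Dens(V)$ and $\Dens(V^*)$ with $\CC$,
compatibly with the pairing of these two lines. Let $\FF_V$ be $\FF$ in these
coordinates. An element $g\in GL(V)$ acts on $V^*$ by $g^{-t}$ and on
$\Dens(V)$ by $|\det g|^{-1}$. So (\ref{E:equiv}) is property 1), and it also
shows that $\FF_V$ does not depend on the basis. In particular $\FF_{V^*}$ may
be computed in the dual basis, where it is $\FF$ again. Properties 2) and 3)
now follow from Step 2.
\end{proof}

\begin{example}
Let $n=2$. The $1$-homogeneous smooth valuations are
$\phi(K)=\int_{S^1}h\,dS_1(K,\cdot)$ with $h$ smooth, and
$\omega_\phi=\nabla^2h$ for the $1$-homogeneous extension of $h$. If
$h=re^{im\theta}$, then $\tr P_\phi=\tr\omega_\phi=(1-m^2)r^{-1}e^{im\theta}$.
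The transform $\cf$ multiplies this function by $i^{|m|}$, so
$\FF\phi=i^{|m|}\phi$. This agrees with the planar formula in \cite[Example
0.1.5]{A11}. Theorem \ref{T:main} does not determine $\FF_V$ uniquely, and its
proof requires no comparison with the operator of \cite{A11}.
\end{example}

\section{Appendix: a proof of the spanning theorem.}
We deduce Theorem \ref{T:span} from the representation of smooth valuations by
integration over the normal cycle. This representation is due to Alesker
\cite[Theorem 5.2.1]{A06}; see \cite{HK} for an approach that avoids his
Irreducibility Theorem. The idea of using a finite family of ellipsoids is
that of Knoerr and van Handel \cite{Kn}.

We need the representation only on smooth bodies, where it reads as follows.
For $\phi\in\Val^{sm}$ there are a constant $c$ and a smooth $(n-1)$-form
$\alpha$ on $\RR^n\times S^{n-1}$, invariant under translations of $\RR^n$,
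such that for $K\in\ck^{sm}$
$$\phi(K)=c\,\vol(K)+\int_{S^{n-1}}\gamma_K^*\alpha,\qquad
\gamma_K(\theta)=(\nabla h_K(\theta),\theta).$$

\begin{proof}[Proof of Theorem \ref{T:span}]
Let $H_K(\theta)$ be the restriction of $\nabla^2h_K(\theta)$ to
$\theta^\perp$. The differential of $\gamma_K$ is $(H_K,Id)$. Hence
$\gamma_K^*\alpha=p_\theta(H_K(\theta))\,d\theta$, where $p$ is a smooth
section, independent of $K$, of the bundle whose fiber at $\theta$ consists of
the linear combinations of minors of a symmetric operator on $\theta^\perp$.

By Section \ref{Ss:linear} in dimension $n-1$, this fiber is spanned by the
functions $\det(\,\cdot+H)$ with $H>0$. Each such $H$ equals $H_E(\theta)$ for
some ellipsoid $E$. Compactness and a partition of unity therefore give
finitely many ellipsoids $E_i$ and smooth functions $f_i$ with
$$p_\theta=\sum_if_i(\theta)\det(\,\cdot+H_{E_i}(\theta)).$$
Each $f_i$ is a linear combination of functions $h_C$ with $C\in\ck^{sm}$. The
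formula for the first variation of volume \cite[\S5.1]{Sch} gives
$$\int_{S^{n-1}}h_C\det(H_K+H_E)\,d\theta
=\frac{d}{dt}\Big|_{t=0}\vol(K+E+tC)=\sum_j\lambda_j\,\mu_{E+jC}(K).$$
Also $\vol$, the constant term of the polynomial $\mu_{tD}$, is a linear
combination of its values at $t=1,\dots,n+1$. Thus $\phi$ agrees with a finite
linear combination of the $\mu_A$ on the dense subset $\ck^{sm}$ of $\ck$, and
hence everywhere.
\end{proof}

\end{document}
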